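\documentclass[a4paper,11pt,oneside,article]{memoir}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{mathpazo}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Long Rainbow Paths: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in an edge colored graph is \emph{rainbow} if its edges have pairwise
distinct colors. Gebauer and Mousset showed that a properly edge colored $K_n$
always has a rainbow path of length $(3/4-o(1))n$. We give a short,
self-contained proof of their theorem. It consists of two extremal choices,
each followed by a count, and it uses no probability.

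With more paths in place of two, the same argument yields a rainbow cycle of
length $n-O(n^{4/5})$.
\end{abstract}

\chapter{Introduction}

\section{Rainbow paths in complete graphs}

Suppose that the edges of $K_n$ are colored \emph{properly}, so that edges with
a common vertex get different colors. A subgraph is \emph{rainbow} if no color
is repeated on it. Maamoun and Meyniel~\cite{MM} showed that a rainbow path
through all $n$ vertices need not exist, and Andersen~\cite{And} conjectured
that $n-1$ vertices can always be reached. Greedy extension gives about $n/2$
vertices, and a rotation argument of Gyárfás and Mhalla~\cite{GyM} gives
$(2n+1)/3$. Our subject is the next bound, the main result of Mousset's thesis.

\begin{thm}[Gebauer and Mousset~\cite{GeM}]\label{thm:main}
A properly edge colored $K_n$ always contains a rainbow path of length at least
\[ \left(\frac34-o(1)\right)n. \]
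\end{thm}

The original proof, like the independent one of Chen and Li~\cite{CL}, is a
long case analysis of a maximum rainbow path. Stronger bounds are now known.
Alon, Pokrovskiy and Sudakov~\cite{APS} obtained $n-O(n^{3/4})$, which Balogh
and Molla~\cite{BM} sharpened to $n-O(\sqrt n\log n)$. Bucić, Frederickson,
Müyesser, Pokrovskiy and Yepremyan~\cite{BFMPY} and Wilson~\cite{Wil} extended
the asymptotic result to regular graphs and digraphs. Recently, Bowtell,
Montgomery, Müyesser and Pokrovskiy~\cite{BMMP} proved Andersen's conjecture
for large $n$.

The simplest route to Theorem~\ref{thm:main} that we know in the literature is
that of~\cite{APS}. There one proves that a random set of colors spans an
expander, finds a large rainbow path forest in the other colors by chains of
switchings, and merges its paths by repeated rotations in the expander.

We keep the plan of reserving some colors, finding a forest, and linking its
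paths, but each step becomes much smaller. The reserved colors are found by
maximizing a simple function. The forest has two paths and needs two
switchings. The paths are linked once, through a single vertex.

The switchings are not new. They come from~\cite[Lemma~3.1]{APS}, where the
technique is attributed to Andersen~\cite{And}, and they parallel older
arguments for Latin squares~\cite{BVW,Woo}. Linking through reserved vertices,
chosen at random, appears in~\cite{BFMPY,Wil}, and forests with prescribed
endpoints appear in~\cite{Wil}. What we have not seen elsewhere is the
deterministic reservation (Lemmas~\ref{lem:reserve} and~\ref{lem:reserve2})
and the resulting reduction of Theorem~\ref{thm:main} to two paths.

\section{Structure of the paper}

Chapter~\ref{ch:main} contains the whole proof of Theorem~\ref{thm:main}.
Chapter~\ref{ch:more} is a supplement, in which the method is used to find
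almost spanning rainbow cycles. Neither chapter relies on an outside result.

\section{Notation}

The coloring is denoted by $c$. We write $c(x,y)$ for the color of the edge
$xy$ and $c(H)$ for the set of colors on a subgraph $H$. The set of colors on
the edges between vertex sets $U$ and $W$ is $c(U,W)$, and
$c(x,W)=c(\{x\},W)$. The neighborhood of $x$ is $\Gamma(x)$, and $X^c$ is the
complement of a vertex set $X$ in the graph under consideration.

The \emph{length} of a path is its number of edges; a single vertex counts as a
path. A \emph{$k$-path forest} is a union of $k$ vertex-disjoint paths, and its
\emph{endpoints} are its vertices of degree at most one. When we give each path
a direction, it runs from a \emph{start vertex} to an \emph{end vertex}. For a
vertex $x$ of the forest that is not a start vertex, $e_x$ then denotes the
edge joining $x$ to its predecessor.

\chapter{Rainbow Paths}\label{ch:main}

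\section{Introduction}

Gyárfás and Mhalla use one endpoint of a maximum rainbow path to free a color,
and the other to extend the path by that color. This gives $2/3$. With a third
endpoint, a freed color could be used to free yet another one, and the count
would give $3/4$.

Two disjoint paths have four endpoints. We use three of them as just described,
and hold the fourth at a vertex $u$ chosen in advance. A few vertices and
colors, set aside at the beginning, will let us get from $u$ to almost any
vertex in two steps. This turns the two paths into one.

\section{Switchings}

Replacing $e_x$ by the edge from a start vertex to $x$ is called a
\emph{switching}. Switchings at different start vertices do not interfere with
each other.

\begin{proposition}\label{prop:switch}
Let $F$ be a $k$-path forest with start vertices $v_1,\dotsc,v_k$. Let
$J\subseteq\{1,\dotsc,k\}$, and let $x_j$ $(j\in J)$ be distinct vertices of
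$F$ that are not start vertices. Replacing $e_{x_j}$ by $v_jx_j$ for all
$j\in J$ gives a $k$-path forest on $V(F)$. Its endpoints include all end
vertices of $F$ and all $v_j$ with $j\notin J$.
\end{proposition}
\begin{proof}
The deletions leave $k+\abs J$ paths, which start at $v_1,\dotsc,v_k$ and at
the vertices $x_j$. The added edges join $\abs J$ disjoint pairs of these
paths, start to start.
\end{proof}

\begin{lemma}\label{lem:two}
Let $G$ be a properly edge colored graph with minimum degree at least $d\ge1$,
and let $u\in V(G)$. Then $G$ contains a rainbow $2$-path forest that has $u$
as an endpoint and has at least $3(d-1)/4$ edges.
\end{lemma}
\begin{proof}
Call a rainbow $2$-path forest in $G$ \emph{admissible} if $u$ is one of its
endpoints. Choose an admissible $F$ with the largest number $\ell$ of edges,
and direct its paths as $(a,\dotsc,u)$ and $(b,\dotsc,z)$. Colors outside
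$c(F)$ are \emph{new}. The map $x\mapsto c(e_x)$ is a bijection from
$I=V(F)\setminus\{a,b\}$ to $c(F)$. Define
\begin{align*}
A&=\{c(e_x) : x\in I\cap\Gamma(a)\text{ and $c(a,x)$ is new}\},\\
B&=\{y\in\Gamma(b) : \text{$c(b,y)$ is new or belongs to $A$}\},\\
Z&=\{y\in I : c(e_y)\in c(z,V(F)^c)\}.
\end{align*}
By maximality, no edge from $a$ or $z$ to $V(F)^c$ has a new color. At least
$d-\ell$ edges at $a$ have new colors, and all but possibly $ab$ lead to $I$.
At least $d-\ell-1$ edges at $z$ lead to $V(F)^c$. At most $\ell-\abs A$ edges
at $b$ have a color in $c(F)\setminus A$. Hence
\[ \abs A\ge d-\ell-1,\qquad \abs Z\ge d-\ell-1,\qquad
   \abs B\ge d-\ell+\abs A\ge 2d-2\ell-1. \]

We claim that $B\subseteq V(F)\setminus Z$. Let $y\in B$. If $c(b,y)$ is new,
put $H=F$. Otherwise $c(b,y)=c(e_x)$ for some $x$ with $c(a,x)$ new, and we put
$H=F-e_x+ax$. By Proposition~\ref{prop:switch}, $H$ is an admissible forest on
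$V(F)$ with $b$ and $z$ among its endpoints, and it avoids the color $c(b,y)$.
Thus $y\in V(F)$, since otherwise $H+by$ would be admissible with $\ell+1$
edges.

Now suppose that $y\in Z$. If $e_y$ was removed in forming $H$, put $H'=H$;
otherwise put $H'=H-e_y+by$. By Proposition~\ref{prop:switch}, $H'$ is an
admissible forest on $V(F)$ with $z$ as an endpoint, and it avoids the color
$c(e_y)$. As $y\in Z$, an edge of this color leads from $z$ to $V(F)^c$. Adding
it to $H'$ contradicts maximality, and the claim follows.

So $B$ and $Z$ are disjoint subsets of $V(F)\setminus\{b\}$. This gives
$3d-3\ell-2\le\ell+1$, that is, $\ell\ge 3(d-1)/4$.
\end{proof}

\section{Reserving colors}

The next lemma says that if a forest avoids a certain small set of colors, then
almost every vertex has an edge to $W$ whose color is not on the forest.

\begin{lemma}\label{lem:reserve}
Let $r$ be a positive integer and $W$ a set of $r^2$ vertices in a properly
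edge colored $K_n$. There is a set $R$ of at most $n/r$ colors with the
following property: if $C$ is a set of at most $n$ colors disjoint from $R$,
then at most $n/r$ vertices $x\notin W$ satisfy $c(x,W)\subseteq C$.
\end{lemma}
\begin{proof}
For $R\subseteq c(K_n)$, let $N(R)=\{x\notin W : c(x,W)\cap R\ne\emptyset\}$.
Choose $R$ to maximize
\[ \abs{N(R)}-r\abs R. \]
Comparison with the empty set shows that $\abs R\le n/r$.

Given $C$, let $X=\{x\notin W : c(x,W)\subseteq C\}$. This set is disjoint from
$N(R)$. So each color of $C$ appears on at most $r$ edges between $X$ and $W$,
or else adding it to $R$ would increase $\abs{N(R)}$ by more than $r$. All
$r^2\abs X$ edges between $X$ and $W$ have colors in $C$. Therefore
$r^2\abs X\le rn$.
\end{proof}

\section{The length of a longest rainbow path}

We can now prove Theorem~\ref{thm:main}, with an explicit error term.

\begin{thm}\label{thm:explicit}
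For every $n$, a properly edge colored $K_n$ contains a rainbow path of length
at least $3n/4-4\ceil{n^{1/3}}^2$.
\end{thm}
\begin{proof}
Let $r=\ceil{n^{1/3}}$, so that $n/r\le r^2$. We may assume that the stated
bound is positive, and then $n>5r^2$ and $r\ge2$. Fix a set $W$ of $r^2$
vertices and a vertex $u\notin W$, and take $R$ from Lemma~\ref{lem:reserve}.

Delete the vertices of $W$ and all edges with colors in $R\cup c(u,W)$. The
remaining graph has minimum degree at least $n-1-3r^2$. By Lemma~\ref{lem:two},
it contains a rainbow $2$-path forest $F=P\cup Q$ with at least
$3(n-2-3r^2)/4$ edges, where $P$ ends in $u$.

Call a vertex $x$ of $Q$ \emph{blocked} if $c(x,W)\subseteq c(F)$. By
Lemma~\ref{lem:reserve}, at most $r^2$ vertices are blocked. If every vertex of
$Q$ is blocked, we take the path $P$. Otherwise, let $x$ be the first vertex of
$Q$ that is not blocked, and pick $w\in W$ with $c(x,w)\notin c(F)$. Follow $P$
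to $u$, go to $w$ and then to $x$, and continue along $Q$ to its end. The
colors $c(u,w)$ and $c(w,x)$ do not appear on $F$, and they differ because the
coloring is proper. So this path is rainbow.

In either case we have dropped at most $r^2$ edges of $F$, and the length of
our path is at least
\[ \frac34\left(n-2-3r^2\right)-r^2\ \ge\ \frac34n-4r^2. \qedhere \]
\end{proof}

\chapter{Forests with More Paths}\label{ch:more}

\section{Introduction}

The constant $3/4$ came only from the number of endpoints. We now use $k$
paths, which requires $k$ rounds of switchings and several choices for each
link. Nothing in this chapter is needed for Theorem~\ref{thm:main}.

\section{The two lemmas for $k$ paths}

The first lemma is essentially \cite[Lemma~3.1]{APS}. We include a proof for
completeness.

\begin{lemma}\label{lem:many}
A properly edge colored graph $G$ with minimum degree at least $d\ge k\ge1$
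contains a rainbow $k$-path forest with at least $k(d-k)/(k+1)$ edges.
\end{lemma}
\begin{proof}
Let $F$ be a rainbow $k$-path forest with the largest number $\ell$ of edges,
and with start vertices $v_1,\dotsc,v_k$. The notation $e_x$ always refers
to~$F$. Put $\mathcal F_0=\{F\}$. For $1\le i\le k$, let $\mathcal F_i$ consist
of the members of $\mathcal F_{i-1}$ and all graphs $H-e_x+v_ix$ with
\[ H\in\mathcal F_{i-1},\quad e_x\in E(H),\quad x\in\Gamma(v_i),\quad
   c(v_i,x)\notin c(H). \]
Here $v_ix\ne e_x$, so $v_ix$ is not an edge of $F$. Thus a deleted edge never
returns, and successive switchings use distinct vertices $x$. By
Proposition~\ref{prop:switch}, every member of $\mathcal F_i$ is a rainbow
$k$-path forest on $V(F)$ with $v_{i+1},\dotsc,v_k$ among its endpoints.

Let $C_i\subseteq c(F)$ be the set of colors that appear on every member of
$\mathcal F_i$. At least $d-k-\abs{C_{i-1}}$ neighbors $x$ of $v_i$ are not
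start vertices and satisfy $c(v_i,x)\notin C_{i-1}$. For such an $x$, choose
$H\in\mathcal F_{i-1}$ avoiding $c(v_i,x)$. Then $x\in V(F)$, since otherwise
$H+v_ix$ would contradict maximality. Moreover, $c(e_x)\notin C_i$. Indeed,
either $e_x$ can be switched out of $H$ now, or it was switched out on the way
to $H$, and the result of that switching avoids $c(e_x)$. Hence
\[ d-k-\abs{C_{i-1}}\le\ell-\abs{C_i}. \]
Summing over $i$ gives $k(d-k-\ell)\le\abs{C_0}-\abs{C_k}\le\ell$.
\end{proof}

\begin{lemma}\label{lem:reserve2}
Let $k,q$ be positive integers and $W$ a set of $k^3+q$ vertices in a properly
edge colored $K_n$. There is a set $R$ of at most $qn/k^2$ colors with the
following property: if $C$ is a set of at most $n$ colors disjoint from $R$,
then at most $n/k$ vertices $x\notin W$ satisfy $\abs{c(x,W)\setminus C}<q$.
\end{lemma}
\begin{proof}
Choose $R\subseteq c(K_n)$ to maximize
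\[ \Bigl(\,\sum_{x\notin W}\min\{q,\abs{c(x,W)\cap R}\}\Bigr)-k^2\abs R. \]
Comparison with the empty set gives $\abs R\le qn/k^2$. Given $C$, let $X$ be
the set of vertices in question. Each $x\in X$ has $\abs{c(x,W)\cap R}<q$. So,
by maximality, each color of $C$ appears on at most $k^2$ edges between $X$
and~$W$. On the other hand, each $x\in X$ has more than $k^3$ edges to $W$ with
colors in $C$. Therefore $k^3\abs X\le k^2n$.
\end{proof}

\section{The length of a longest rainbow cycle}

\begin{thm}\label{thm:cycle}
For large $n$, a properly edge colored $K_n$ contains a rainbow cycle of length
$n-O(n^{4/5})$.
\end{thm}
\begin{proof}
Let $k=\floor{n^{1/5}}$ and $q=10k$. Fix disjoint vertex sets
$U=\{u_1,\dotsc,u_k\}$ and $W$ with $\abs W=k^3+q$, and take $R$ from
Lemma~\ref{lem:reserve2}. Delete the vertices of $U\cup W$ and all edges with
colors in $R\cup c(U,W)$. The remaining graph has minimum degree $n-O(n/k)$. By
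Lemma~\ref{lem:many}, it contains a rainbow $k$-path forest $F$ with $n-O(n/k)$
edges.

Call a vertex $x$ of $F$ \emph{blocked} if $\abs{c(x,W)\setminus c(F)}<q$, and
delete blocked endpoints for as long as there are any. By
Lemma~\ref{lem:reserve2}, this costs at most $n/k$ edges. We are left with
paths $P_1,\dotsc,P_m$, where $1\le m\le k$, whose endpoints are not blocked.

For each $i$, we link the start vertex of $P_i$ to $u_i$ and its end vertex to
$u_{i+1}$, with indices modulo $m$. The links are chosen one at a time, each of
the form $(x,w,u_j)$ with $w\in W$. At least $q$ choices of $w$ satisfy
$c(x,w)\notin c(F)$, and $c(w,u_j)\notin c(F)$ holds for all of them. An
earlier link uses one vertex of $W$ and two colors, so avoiding these excludes
at most five choices of $w$. There are fewer than $2k$ earlier links, so a
choice remains. The paths and links together form a rainbow cycle of length
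$n-O(n/k)$.
\end{proof}

\chapter{Conclusion}

Theorem~\ref{thm:main} follows from two facts. Two disjoint paths, with one
endpoint prescribed, can carry about $3d/4$ distinct colors in any properly
colored graph of minimum degree $d$. In a complete graph, setting aside
$O(n^{2/3})$ vertices and colors is enough to join them.

We have aimed at simplicity and claim no new bound. The error term in
Theorem~\ref{thm:explicit} is larger than the $O(\sqrt n)$ of~\cite{CL}, and
Theorem~\ref{thm:cycle} is weaker than the results of~\cite{APS,BM,BMMP}.
However, the concluding remarks of~\cite{GeM} expect that reaching $n-o(n)$
will take methods different from the pigeonhole arguments used there.
Chapter~\ref{ch:more} shows that elementary counting is enough, once a single
path is replaced by several.

\end{document}
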